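\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\del}{\partial}
\newcommand{\red}{\mathrm{red}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\spinc}{\ensuremath{\mathrm{spin}^c}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Twist coefficients and capping off without exact triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

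\begin{abstract}
Reinoso showed that when capping off a boundary component of an open book for $Y$ yields a nonzero reduced contact class, the fractional Dehn twist coefficient at that component is bounded below in terms of the reduced Heegaard Floer homology of $Y$. We give a direct proof. Negative twisting creates explicit cycles in the Heegaard diagram of the open book, and each of them is carried to the capped-off contact class by a single holomorphic triangle. The argument uses no surgery exact triangle, no twisted coefficients, and no criterion for tightness.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

Fix a closed, oriented 3-manifold $Y$ and an open book $(S,\phi)$ for it, whose page has boundary components $B_1,\dots,B_r$ with $r\geq 2$. For a boundary component $B$, write $D_B$ for the right-handed Dehn twist parallel to $B$, and $\tau_B(S,\phi)$ for the fractional Dehn twist coefficient. We need only two standard properties of these numbers.

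\begin{thm}[\cite{hkm1,kr,ik}]\label{fdtc}
Assume $\chi(S)<0$, and let $B\neq B'$ be components of $\del S$.
\begin{enumerate}
\item For $k\in\zz$ we have $\tau_B(S,D_B^k\circ\phi)=\tau_B(S,\phi)+k$ and $\tau_{B'}(S,D_B^k\circ\phi)=\tau_{B'}(S,\phi)$.
\item If $\tau_B(S,\phi)<0$, then $\phi$ sends every essential arc $a$ starting on $B$ strictly to the left. That is, when $a$ and $\phi(a)$ are lifted to the universal cover with the same initial point, the lift of $\phi(a)$ ends off the lift of $a$ and on its left side.
\end{enumerate}
\end{thm}

Gluing a disk to $B_1$, and letting the monodromy act trivially on it, produces the \emph{capped-off} open book $(S_0,\phi_0)$. Its ambient manifold $Y_0$ is the result of page-framed surgery on $B_1$. We work over $\ff=\zz/2\zz$ and write $c(S_0,\phi_0)\in\HF^+(-Y_0)$ for the contact class of \cite{contact}. Its image in
\[
\HF^+_\red(-Y_0)=\HF^+(-Y_0)/\operatorname{im}U^j,\qquad j\gg0,
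\]
is denoted by $c_\red(S_0,\phi_0)$. Recall that $U$-equivariant maps descend to the reduced groups, and that the dimension of $\HF^+_\red$ does not depend on the orientation \cite{os1,os2}.

This paper gives a shorter proof of the two main theorems of Reinoso \cite{r}. Both are trivial if $S$ is an annulus, since then $Y_0=S^3$, so we assume throughout that $\chi(S)<0$.

\subsection{L-space case}
The first theorem places no restriction on the homology of $Y_0$.

\begin{thm}[{\cite[Theorem 1.2]{r}}]\label{l-space}
Suppose that $Y$ is an L-space. Then $c_\red(S_0,\phi_0)$ vanishes under each of the following conditions:
\begin{enumerate}
\item $\tau_{B_1}(S,\phi)<-1$;
\item $\tau_{B_1}(S,\phi)<0$, and $\tau_{B_i}(S,\phi)<0$ for at least one $i\neq1$.
\end{enumerate}
\end{thm}

\subsection{Non-L-space case}
The second theorem allows $Y$ to have reduced Floer homology.

\begin{thm}[{\cite[Theorem 1.4]{r}}]\label{red}
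Suppose that $Y_0$ is a rational homology sphere, and put $N=\dim\HF^+_\red(Y)$. Then $c_\red(S_0,\phi_0)$ vanishes under each of the following conditions:
\begin{enumerate}
\item $\tau_{B_1}(S,\phi)<-N-1$;
\item $\tau_{B_1}(S,\phi)<-N$, and $\tau_{B_i}(S,\phi)<0$ for at least one $i\neq1$.
\end{enumerate}
\end{thm}

The applications in \cite{r}, to twist coefficients after capping off and to cyclic branched covers, are deduced there from these statements.

\subsection{Ingredients for the proofs}\label{ingred}
Hedden and Mark \cite{hm} bounded the twist coefficient of an open book with connected binding by the rank of Floer homology, and Reinoso's proof adapts their strategy. It adds boundary twists to $\phi$, places the resulting manifold in a surgery exact triangle with coefficients in $\ff[\zz/n\zz]$, strengthens Baldwin's naturality theorem for capping off \cite{b}, and computes the rank of a twisted contact submodule. The conclusion is that the new open book is tight, and hence right-veering by \cite{hkm1}. More recently, Binns and Hubbard \cite{bh} bounded twist coefficients by a different invariant, the link Floer homology of the binding. They use capped-off Heegaard diagrams like ours to compute a map in an exact triangle.

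We leave $\phi$ unchanged, and write down the classes in $\HF^+(-Y)$ whose existence the exact triangle was used to detect. Let $X\colon -Y\to-Y_0$ be the trace of page-framed surgery on $B_1\subset -Y$. This cobordism runs in the direction opposite to the one in Baldwin's theorem. Section \ref{cyclespf} is devoted to the following statement.

\begin{prop}\label{cycles}
Let $m\geq0$ be an integer with $\tau_{B_1}(S,\phi)<-m$. For each $k=1,\dots,m$ there are a class $\zeta_k\in\HF^+(-Y)$ and a \spinc-structure $\s_k$ on $X$ such that
\[
F_{X,\s}(\zeta_k)=\begin{cases}c(S_0,\phi_0)&\text{if }\s=\s_k,\\ 0&\text{otherwise.}\end{cases}
\]
If in addition $\tau_{B_i}(S,\phi)<0$ for some $i\neq1$, there is a further pair $(\zeta_0,\s_0)$ with this property.
\end{prop}

The L-space case follows at once.

\begin{proof}[Proof of Theorem \ref{l-space}]
Apply Proposition \ref{cycles} with $m=1$ in case (1) and $m=0$ in case (2). In both cases $c(S_0,\phi_0)$ is in the image of a $U$-equivariant map from $\HF^+(-Y)$. So $c_\red(S_0,\phi_0)$ is in the image of $\HF^+_\red(-Y)=0$.
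\end{proof}

Theorem \ref{red} needs just one more observation, made in Section \ref{redpf}: the $\s_k$ are distinct when $Y_0$ is a rational homology sphere.

Several ideas in the proof are borrowed. The Heegaard diagram and the local analysis of multiplicities come from Honda--Kazez--Mati\'c \cite{hkm} and Baldwin \cite{b}. The bigon created by a left-veering arc appears in \cite{hkm} and in work of Baldwin and Vela-Vick \cite{bv}. Our triangles are of the kind found in the winding region of Ozsv\'ath and Szab\'o's large surgery formula \cite{knots}; similar triangles, running the other way, are the ones ruled out in \cite{r}. Separating classes by the \spinc-components of a cobordism map is Plamenevskaya's argument \cite{p}.

\section{The proof of Proposition \ref{cycles}}\label{cyclespf}

If $\tau_{B_i}(S,\phi)<0$ for some $i\neq1$, relabel so that $i=2$. Choose disjoint arcs $a_1,\dots,a_G$ cutting $S$ into a disk, such that $a=a_1$ runs from $B_1$ to $B_2$ and no other $a_i$ meets $B_1$. Let $b_i$ be a pushoff of $a_i$ which crosses it once, with both endpoints moved in the direction of $\del S$. Looking into $S$ from either end, $b_i$ starts just to the right of $a_i$. For $i\geq2$, let $e_i$ be another pushoff, with endpoints between those of $a_i$ and $b_i$, which crosses each of them once. Let $\bar S$ be a copy of $-S$, use bars for copies of arcs in it, and set
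\[
\Sigma=S\cup_\del\bar S,\quad \alpha_i=a_i\cup\bar a_i,\quad \beta_i=\phi(b_i)\cup\bar b_i,\quad \gamma_1=B_1,\quad \gamma_i=\phi(e_i)\cup\bar e_i\ \ (i\geq2).
\]
Isotope $\phi$ rel $\del S$ so that the curves are in general position and $\phi(b_1)$ meets $a$ minimally. The basepoint $w$ goes in the large region of $\bar S$, outside the thin regions between the arcs and their pushoffs.

For $1\leq i\leq G$, the closed surface-with-boundary $\bar S$ contains exactly one point of each of the following intersections:
\[
x_i\in\alpha_i\cap\beta_i,\qquad y_i\in\alpha_i\cap\gamma_i,\qquad \theta_i\in\beta_i\cap\gamma_i.
\]
Call the corresponding generators $\bx$, $\by$ and $\Theta$. For $i\geq2$ the three points are the vertices of a small triangle $\Delta_i$, as in Figure \ref{fig}. The arcs $\bar a_1$ and $\bar b_1$ bound two thin triangles $T_1$ and $T_2$, where $T_j$ has a side on $B_j$.

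Our $\Sigma$ is oriented oppositely to the surface in \cite{hkm,b}, so we list the $\alpha$ curves first. The oriented boundary of a domain runs along the $\alpha$ curves from its input to its output. Thus a bigon occupying a thin quadrant at $x_i$ ends at $x_i$.

\begin{thm}[{\cite{hkm}, \cite[Section 2.1]{b}}]\label{class}
The diagrams $(\Sigma,\alpha,\beta,w)$ and $(\Sigma,\alpha,\gamma,w)$ represent $-Y$ and $-Y_0$, and the cycle $[\by,0]\in\CF^+(\Sigma,\alpha,\gamma,w)$ represents $c(S_0,\phi_0)$.
\end{thm}

The diagram $(\Sigma,\beta,\gamma,w)$ is a standard one for $\#^{G-1}(S^1\times S^2)$, with top generator $\Theta$, and the triple represents $X$. We check below that it is weakly admissible. By \cite[Section 8]{os1}, each \spinc-structure $\s$ then gives a $U$-equivariant chain map
\[
f_\s[\bv,j]=\sum_{\bv'}\ \sum_{\substack{\psi\in\pi_2(\bv,\Theta,\bv')\\ \mu(\psi)=0,\ \s_w(\psi)=\s}}\#\mathcal M(\psi)\,[\bv',j-n_w(\psi)]
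\]
from $\CF^+(\Sigma,\alpha,\beta,w)$ to $\CF^+(\Sigma,\alpha,\gamma,w)$, which induces $F_{X,\s}$. We abbreviate $[\bv,0]$ to $\bv$. Only polygons with $n_w=0$ contribute to $\del\bv$ and $f_\s(\bv)$.

Our cycles will be built from the generators
\[
\bu=\{u,x_2,\dots,x_G\},\qquad u\in a\cap\phi(b_1).
\]
The first lemma reduces their study to the page $S$.

\begin{figure}[t]\centering
\begin{tikzpicture}[scale=.9,font=\small]
\fill[gray!25] (0,0)--(1.5,0)--(-1.5,.9)--cycle;
\draw[red,thick] (-3.6,0)--(3.6,0) node[right]{$\alpha_i$};
\draw[blue,thick] (-3.6,2.16)--(3,-1.8) node[right]{$\beta_i$};
\draw[green!50!black,thick] (-3.6,1.53)--(3.6,-.63) node[right]{$\gamma_i$};
\fill (0,0) circle (1.8pt) node[below left]{$x_i$};
\fill (1.5,0) circle (1.8pt) node[above]{$y_i$};
\fill (-1.5,.9) circle (1.8pt) node[above right]{$\theta_i$};
\node at (.05,.22){$t$};
\node at (-2.4,.5){$p$};
\node at (-3.35,1.73){$q'$};
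\node at (2.4,-.8){$q$};
\node at (3.3,-.26){$p'$};
\node at (1,1.4){$w$};
\node at (-1.3,-1.1){$w$};
\begin{scope}[shift={(9.6,-.7)}]
\fill[gray!25] (-1.3,0)--(.8,0)--(-1.3,1.26)--cycle;
\draw[green!50!black,thick] (-3.4,0)--(1.5,0) node[right]{$\tilde B$};
\draw[red,thick] (.4,-1.1)--(0,0)--(0,2.7) node[above]{$A_0$};
\draw[red,thick] (-1.3,0)--(-1.3,2.7) node[above]{$A_1$};
\draw[red,thick] (-2.6,0)--(-2.6,2.7) node[above]{$A_2$};
\draw[blue,thick] (.4,-1.1)--(.8,0)--(-3.2,2.4) node[left]{$\tilde b$};
\fill (0,.48) circle (1.8pt) node[above right]{$z_0$};
\fill (-1.3,1.26) circle (1.8pt) node[above right]{$z_1$};
\fill (-2.6,2.04) circle (1.8pt) node[above right]{$z_2$};
\fill (.4,-1.1) circle (1.8pt) node[right]{$x_1$};
\fill (.8,0) circle (1.8pt) node[above right]{$\theta_1$};
\fill (-1.3,0) circle (1.8pt) node[below]{$y_1$};
\node at (.4,-.28){\scriptsize$T_1$};
\end{scope}
\end{tikzpicture}
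\caption{\textbf{Left:} The triangle $\Delta_i\subset\bar S$ for $i\geq2$, and the multiplicities near it. \textbf{Right:} The universal cover of $S$ near $\tilde B$, with one copy of $T_1$ attached. The shaded triangle belongs to $\psi_1$.}
\label{fig}
\end{figure}

\begin{lem}\label{local}
The triple $(\Sigma,\alpha,\beta,\gamma,w)$ is weakly admissible. Moreover, let $\psi$ be a class with nonnegative domain and $n_w(\psi)=0$.
\begin{enumerate}
\item If $\psi$ is a bigon from $\bu$, then its output contains $x_2,\dots,x_G$. Its domain lies in $S\cup T_1$ or $S\cup T_2$ if the output is $\bx$, and in $S$ otherwise.
\item If $\psi$ is a triangle with inputs $\bu$ and $\Theta$, then its output is $\by$, and its domain is the sum of $\Delta_2+\dots+\Delta_G$ and a domain in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
In the diagram $(\Sigma,\alpha,\beta)$, two opposite quadrants at $x_i$ belong to the region containing $w$. So for a bigon, the multiplicities of the two thin quadrants add up to $1$ if $x_i$ is only in the output, to $-1$ if it is only in the input, and to $0$ otherwise. As multiplicities are nonnegative, this proves (1).

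For a triangle, the same reasoning at $x_1$ shows that $T_1$ and $T_2$ have multiplicity zero. For $i\geq2$, name the multiplicities as in Figure \ref{fig}. The corner conditions at $x_i$, $\theta_i$ and $y_i$ are
\[
t-p-q=1,\qquad t+q'-p=1,\qquad t+p'-q=\epsilon,
\]
where $\epsilon$ is $1$ if $y_i$ is in the output and $0$ otherwise. Subtracting the first equation from the others gives $q+q'=0$ and $p+p'=\epsilon-1$. Hence $p=p'=q=q'=0$ and $t=\epsilon=1$. Since $y_1$ is the only point of $\alpha_1\cap\gamma_1$, this proves (2).

A nonnegative triply periodic domain satisfies the same equations with zero on each right side, so it vanishes on $\bar S$. Its boundary is then a multiple of the nonseparating curve $\gamma_1$, so the domain is zero. This is weak admissibility.
\end{proof}

Now fix a lift $\tilde b$ of $\phi(b_1)$ to the universal cover of $S$. It starts on a lift $\tilde B$ of $B_1$. Let $A_k$, $k\in\zz$, be the lifts of $a$ which start on $\tilde B$, numbered from right to left so that $A_0$ starts just to the left of $\tilde b$. Let $A'$ be the lift of $a$ which ends next to the terminal point of $\tilde b$.

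By minimality, $\tilde b$ crosses each lift of $a$ at most once. So the points of $a\cap\phi(b_1)$ correspond bijectively to the lifts of $a$ that $\tilde b$ crosses. Write $z_k$ and $z'$ for the points corresponding to $A_k$ and $A'$, when these crossings exist.

If $z_k$ exists and $k\geq0$, then $\tilde B$, $\tilde b$ and $A_k$ bound an embedded triangle. Its projection to $S$, added to $\Delta_2+\dots+\Delta_G$, is the domain of a class $\psi_k\in\pi_2(\bz_k,\Theta,\by)$. We define $\s_k=\s_w(\psi_k)$.

\begin{lem}\label{count}
Assume $A_0\neq A'$, and let $u\in a\cap\phi(b_1)$.
\begin{enumerate}
\item If $u$ is $z_0$ or $z'$, then $\del\bu=\bx$. Otherwise $\del\bu=0$.
\item If $u=z_k$ with $k\geq0$, then $f_{\s_k}(\bu)=\by$ and $f_\s(\bu)=0$ for $\s\neq\s_k$. If $u$ is not of the form $z_k$ for any $k\in\zz$, then $f_\s(\bu)=0$ for all $\s$.
\end{enumerate}
\end{lem}

\begin{proof}
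We first use the product complex structure on $\Sym^G(\Sigma)$. A holomorphic polygon then comes from a holomorphic map to $\Sigma$, defined on a $G$-fold branched cover of the polygon \cite[Lemma 3.6]{os1}. By the open mapping theorem, this map takes values in the support of the domain together with the vertices. By Lemma \ref{local}, for a polygon from $\bu$ these values lie in the disjoint union
\[
R\sqcup\Delta_2\sqcup\dots\sqcup\Delta_G,
\]
where $R$ is $S$, $S\cup T_1$ or $S\cup T_2$. The input has one point in each of these $G$ sets, so by continuity the polygon is a product of $G$ polygons in $\Sigma$. The factor in $\Delta_i$ is constant for a bigon and is the Riemann map for a triangle. The factor in $R$ has its sides on $\alpha_1$, $\beta_1$ and, for a triangle, $\gamma_1$. Lift this factor to the universal cover of $R$ so that its $\beta$ side lies along $\tilde b$. The lifted domain is determined by its boundary, and there are three cases.
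\begin{itemize}
\item A bigon in $S$ lifts to a bigon between $\tilde b$ and a lift of $a$. These cross only once, so the bigon is constant.
\item A bigon ending at $x_1$ covers either the copy of $T_1$ at the start of $\tilde b$ or the copy of $T_2$ at its end. Its $\alpha$ side then lies along $A_0$ or $A'$, respectively. So $u$ is $z_0$ or $z'$, and the bigon is the embedded one between the two lifts.
\item A triangle has its $\gamma$ side on $\tilde B$, so its $\alpha$ side lies on some $A_k$. Thus $u=z_k$, and for $k\geq0$ the class is $\psi_k$.
\end{itemize}
Conversely, the embedded bigons and triangles just listed have convex corners. By the Riemann mapping theorem each has a unique holomorphic representative, up to translation for the bigons. These representatives are regular, of index $1$ for the bigons and $0$ for the triangles.

Finally, a broken polygon from $\bu$ with $n_w=0$ is assembled from pieces of the kinds above. Indeed, no bigon leaves $\bx$ or $\by$, and a bigon leaving $\Theta$ would make some $q$ or $q'$ positive, contrary to Lemma \ref{local}. So its index is too large to contribute to $\del$ or $f_\s$. By Gromov compactness, the counts are therefore unchanged by a small generic perturbation of the complex structure.
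\end{proof}

\begin{proof}[Proof of Proposition \ref{cycles}]
Write $D=D_{B_1}$. Starting from the initial point of $A_0$, the lift of $\phi(a)$ ends at the terminal point of $A'$, and the lift of $D^{-k}(a)$ ends at the terminal point of $A_k$.

For $0\leq k\leq m$ we have $\tau_{B_1}(S,D^k\circ\phi)<0$, so Theorem \ref{fdtc} says that $\phi(a)$ is strictly to the left of $D^{-k}(a)$. Hence $A'$ is different from $A_k$ and lies on its left. The arc $\tilde b$ starts on the right of $A_k$ and ends next to $A'$, so it crosses $A_k$. Thus $z_0,\dots,z_m$ exist, and none of them is $z'$. By Lemma \ref{count} and Theorem \ref{class}, the classes
\[
\zeta_k=[\bz_k],\qquad 1\leq k\leq m,
\]
are defined and have the required images.

Suppose also that $\tau_{B_2}(S,\phi)<0$. The same argument at the other end of $a$, with $k=0$, shows that $z'$ exists. Furthermore, $A'\neq A_k$ for every $k\in\zz$. Otherwise $D^k\circ\phi$ would fix $a$ up to homotopy rel endpoints, which Theorem \ref{fdtc} forbids because $\tau_{B_2}(S,D^k\circ\phi)=\tau_{B_2}(S,\phi)<0$. Lemma \ref{count} now gives $\del(\bz_0+\bz')=\bx+\bx=0$, and $f_\s(\bz')=0$ for all $\s$. So we may take $\zeta_0=[\bz_0+\bz']$.
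\end{proof}

\section{The proof of Theorem \ref{red}}\label{redpf}

The triangles $\psi_k$ wrap around $B_1$ different numbers of times. When $Y_0$ is a rational homology sphere, their \spinc-structures record this.

\begin{lem}\label{distinct}
If $Y_0$ is a rational homology sphere, then $\s_0,\dots,\s_m$ are distinct.
\end{lem}

\begin{proof}
Two classes of triangles have the same \spinc-structure only if they differ by Whitney disks at the three vertices \cite[Section 8.1]{os1}. So if $\s_k=\s_l$, the domains of $\psi_k$ and $\psi_l$ differ by a sum
\[
E_{\alpha\beta}+E_{\beta\gamma}+E_{\alpha\gamma}
\]
of domains of disks, from $\bz_k$ to $\bz_l$, from $\Theta$ to $\Theta$, and from $\by$ to $\by$, respectively. The boundary of this sum must contain $\gamma_1$ with coefficient $k-l$.

The boundary of $E_{\alpha\beta}$ involves no $\gamma$ curve. The boundary of $E_{\beta\gamma}$ is a null-homologous combination of $\beta$ and $\gamma$ curves, and intersecting it with $\beta_1$ shows that $\gamma_1$ does not occur in it. The boundary of $E_{\alpha\gamma}$ is zero because $H_2(Y_0;\zz)=0$. Hence $k=l$.
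\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
Apply Proposition \ref{cycles} with $m=N+1$ in case (1) and $m=N$ in case (2). Either way we obtain $N+1$ classes $\zeta_k$. Since $\HF^+_\red(-Y)$ has dimension $N$, there is a nonempty set $I$ of indices such that $\sum_{k\in I}\zeta_k$ vanishes in $\HF^+_\red(-Y)$. Choose $l\in I$. By Lemma \ref{distinct},
\[
F_{X,\s_l}\Big(\sum_{k\in I}\zeta_k\Big)=c(S_0,\phi_0).
\]
Passing to reduced groups gives $c_\red(S_0,\phi_0)=0$.
\end{proof}

\begin{rem}
Let $K\subset Y_0$ be the core of the surgery solid torus. The coefficient of $\gamma_1$ in $\del E_{\alpha\gamma}$ is, up to sign, the intersection number of $K$ with the class in $H_2(Y_0;\zz)$ determined by $E_{\alpha\gamma}$. So Lemma \ref{distinct} and Theorem \ref{red} hold whenever $K$ has finite order in $H_1(Y_0;\zz)$.
\end{rem}

\section{Further Directions and Questions}

The classes $\zeta_k$ map to $c(S_0,\phi_0)$ in one \spinc-structure each. This is also how the contact classes in \cite{p} behave, which suggests a geometric explanation that we have not established.

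\begin{que}
Are the $\zeta_k$ the contact classes of contact structures on $Y$, obtained from the one supported by $(S_0,\phi_0)$ by Legendrian surgery on different Legendrian representatives of $K$?
\end{que}

\begin{thebibliography}{HKM09}

\bibitem[Bal13]{b} J.~A. Baldwin, \emph{Capping off open books and the Ozsv\'ath--Szab\'o contact invariant}, J. Symplectic Geom. \textbf{11} (2013), 525--561.

\bibitem[BV18]{bv} J.~A. Baldwin and D.~S. Vela-Vick, \emph{A note on the knot Floer homology of fibered knots}, Algebr. Geom. Topol. \textbf{18} (2018), 3669--3690.

\bibitem[BH26]{bh} F.~Binns and D.~Hubbard, \emph{Fractional Dehn twist coefficients and rank bounds for categorified link invariants}, arXiv:2608.06201 (2026).

\bibitem[HM18]{hm} M.~Hedden and T.~E. Mark, \emph{Floer homology and fractional Dehn twists}, Adv. Math. \textbf{324} (2018), 1--39.

\bibitem[HKM07]{hkm1} K.~Honda, W.~H. Kazez, and G.~Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. \textbf{169} (2007), 427--449.

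\bibitem[HKM09]{hkm} K.~Honda, W.~H. Kazez, and G.~Mati\'c, \emph{On the contact class in Heegaard Floer homology}, J. Differential Geom. \textbf{83} (2009), 289--311.

\bibitem[IK17]{ik} T.~Ito and K.~Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata \textbf{187} (2017), 17--67.

\bibitem[KR13]{kr} W.~H. Kazez and R.~Roberts, \emph{Fractional Dehn twists in knot theory and contact topology}, Algebr. Geom. Topol. \textbf{13} (2013), 3603--3637.

\bibitem[OS04a]{os1} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004), 1027--1158.

\bibitem[OS04b]{os2} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

\bibitem[OS04c]{knots} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004), 58--116.

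\bibitem[OS05]{contact} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005), 39--61.

\bibitem[Pla04]{p} O.~Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. \textbf{11} (2004), 547--561.

\bibitem[Rei21]{r} B.~Reinoso, \emph{Floer homology, twist coefficients, and capping off}, arXiv:2110.10716 (2021).

\end{thebibliography}

\end{document}
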